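\documentclass{article}

\usepackage[a4paper,vmargin=3cm,hmargin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ca}{\mathcal{C}_a(H_\epsilon)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The analytic commutant of the asymmetric quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

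\begin{document}

\maketitle

\begin{abstract}
Reyes-Bustos, Braak and Wakayama classified the operators $\cP Q$ commuting with the asymmetric quantum Rabi Hamiltonian $H_\epsilon$, where $\cP$ is the photon parity and $Q$ is a matrix polynomial in $a$ and $a^\dag$. Non-zero solutions exist only for half-integer bias $\epsilon$, and they are multiples of one operator $J_\epsilon$. The case of analytic $Q$ was left as a conjecture. We determine all entire solutions, for every bias and all non-zero values of the coupling $g$ and the splitting $\Delta$. The polynomial classification persists, with entire functions of $H_\epsilon$ as coefficients, for series of exponential type less than $2|g|$, and it fails at type $2|g|$. In the algebra generated by $\cP$ and the series of minimal type at order two, the commutant is a free module of rank four over the entire functions of exponential type zero. It is the ring of functions on an explicit curve of infinite genus. At half-integer bias one has $2\sin\pi(H_\epsilon+g^2+\epsilon)=F(H_\epsilon+g^2)J_\epsilon$ with $F$ of exponential type zero, and the hyperelliptic curve of $J_\epsilon$ is a quotient of this curve. For $\epsilon\ne0$ the commutant in this algebra contains no involution except $\pm1$.
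\end{abstract}

\section{Introduction}

The basic models of a two-level system coupled to a bosonic mode form a chain of decreasing symmetry. The Jaynes-Cummings model conserves the number of excitations. The quantum Rabi model (QRM) conserves only the parity of this number, which still suffices for its solution \cite{B2011}. The addition of a bias gives the asymmetric quantum Rabi model (AQRM),
\begin{equation}\label{eq:H}
  H_\epsilon=a^\dag a+\Delta\sigma_x+g(a+a^\dag)\sigma_z+\epsilon\sigma_z ,
\end{equation}
on $\mathcal H=L^2(\R)\otimes\CC^2$. With $\cP=\exp(i\pi a^\dag a)$, the parity of the QRM is $J_0=\cP\sigma_x$. It conjugates $H_\epsilon$ into $H_{-\epsilon}$, so it is lost when $\epsilon\neq0$. Nevertheless, level crossings return precisely when $\epsilon\in\frac12\Z$ \cite{LB2015,KRW2021}.

Mangazeev, Batchelor and Bazhanov \cite{MBB2021} explained this for the first half-integers by exhibiting a conserved operator $J_\epsilon=\cP Q_0$, with $Q_0$ a matrix polynomial in $a$ and $a^\dag$. Reyes-Bustos, Braak and Wakayama \cite{RBW2021} then treated the equation
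\begin{equation}\label{eq:comm}
  [H_\epsilon,\cP Q]=0
\end{equation}
for all polynomial $Q$. For $\epsilon\notin\frac12\Z$ the only solution is $Q=0$. For $\epsilon\in\frac12\Z$ the solutions $\cP Q$ form the module $\CC[H_\epsilon]J_\epsilon$, and $J_\epsilon^2$ is a polynomial of degree $2|\epsilon|$ in $H_\epsilon$. The last relation attaches a hyperelliptic curve to the model.

The operator $J_\epsilon$ is by now well understood. Xie and Chen \cite{XC2021} gave a recursive construction, and Kollar and Dutta \cite{KD2026} found a closed formula. Li et al.\ \cite{Li2026} proved that it has no kernel and established the relation with the constraint polynomials conjectured in \cite{RW2021}. Batchelor \cite{Bat2026} showed that the conserved matrix polynomials without the factor $\cP$ are the polynomials in $H_\epsilon$. For $\epsilon=0$ he also treated matrices with finite rows and columns in the Fock basis.

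These results all concern operators subject to a finiteness condition. The object proposed in \cite{RBW2021} as the home of the symmetries is larger. It is the \emph{analytic commutant} $\Ca$, formed by the conserved operators that are analytic functions of $a$ and $a^\dag$. It is noted there that \eqref{eq:comm} has formal power series solutions for $\epsilon\notin\frac12\Z$, and it is conjectured that no non-trivial solution is analytic unless $g$ and $\Delta$ satisfy a special relation. The method of \cite{RBW2021} starts from the terms of highest degree and does not apply to infinite series. As far as we know, the problem has remained open.

In this paper we solve it. The answer depends on the growth of the series, and it changes at two sharp thresholds. Below exponential type $2|g|$ the classification of \cite{RBW2021} remains valid. At this type a new solution appears for every bias, namely the propagator $e^{i\pi H_\epsilon}$ over half a period of the mode. Up to the growth of $e^{|z|^2/2+|w|^2/2}$ in the symbol, the solutions of \eqref{eq:comm} form a free module of rank two. At that growth the eigenprojections enter, and the general entire solution is a spectral expansion.

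Our approach follows the idea of Burchnall and Chaundy \cite{BC1923} of letting the commutant act on the solutions of the eigenvalue equation at all complex energies. The resulting picture resembles that of Hill's operator, whose spectral curve has infinite genus except for the finite-gap potentials \cite{MT1976}. The monodromy and Stokes data of the Rabi equation have been used to study its spectrum in \cite{CAQ2015}, and series in $\Delta$ for the heat kernel appear in \cite{RWheat}. The step that connects these tools with the commutant is an a priori estimate (Lemma \ref{lem:apriori}). It shows that a conserved series can be applied to functions which are defined only near infinity.

The theorems are formulated and discussed in Section \ref{sec:results} and proved in Section \ref{sec:proofs}.

\section{Main results}\label{sec:results}

We assume $g\Delta\ne0$. After conjugation by $\cP$, $\sigma_z$ and $J_0$, we may and do take $g,\Delta>0$ and $\epsilon\ge0$. We work in the Bargmann representation $a^\dag=z$, $a=\partial_z$, and we put
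\[
  L=H_\epsilon+g^2=(z+g\sigma_z)(\partial_z+g\sigma_z)+B,\qquad B=\epsilon\sigma_z+\Delta\sigma_x,\qquad U=e^{i\pi L}.
\]
From the polynomial theory we use only the following facts (\cite[Theorem 2.1 and the proof of Proposition 3.1]{RBW2021}; see also \cite{KD2026}). If $\epsilon=\ell/2$ with $\ell\in\Z_{\ge0}$, there is a matrix polynomial
\begin{equation}\label{eq:Q0}
  Q_0=\begin{bmatrix}0&(-a)^\ell\\ (a^\dag)^\ell&0\end{bmatrix}+(\text{terms of degree}<\ell)
\end{equation}
such that $J_\epsilon=\cP Q_0$ commutes with $L$ and $J_\epsilon^2=p(L)$, where $p$ is a polynomial of degree $\ell$.

The \emph{symbol} of a series $Q=\sum q_{mn}(a^\dag)^ma^n$, with $q_{mn}\in{\rm Mat}_2(\CC)$, is $q(z,w)=\sum q_{mn}z^mw^n$. If $q$ is entire, then $Q$ maps polynomials to entire functions and $Qe^{zw}=q(z,w)e^{zw}$. Commutation with $H_\epsilon$ is understood on polynomials, which is the same as an identity of formal series.

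\begin{dfn}
For $\tau\ge0$, let $\cE_\tau$ be the space of series whose symbol is entire and satisfies
\[
  \|q(z,w)\|\le C_\kappa\exp\bigl(\tfrac{\kappa}{2}(|z|^2+|w|^2)\bigr)\qquad\text{for every }\kappa>\tau .
\]
For $0\le\tau<1$, let $\Sigma_\tau=\{\log u:|u-1|\le\tau\}$, with the principal logarithm. Let $\cO_\tau$ be the space of entire functions $\alpha$ with
\[
  |\alpha(x)|\le C_\eta\exp\bigl(\max_{t\in\Sigma_\tau}\re(tx)+\eta|x|\bigr)\qquad\text{for every }\eta>0 .
\]
\end{dfn}

In particular, $\cO_0$ is the ring of entire functions of exponential type zero. Let $\cF$ be the space of $\CC^2$-valued entire functions, with the topology of locally uniform convergence. We shall see that for $\alpha$ of exponential type the Taylor series $\alpha(L)$ converges on $\cF$, and that it agrees on polynomials with the operator given by the spectral theorem. Products are compositions on $\cF$.

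\begin{thm}\label{thm:module}
Let $0\le\tau<1$. Put $Y=U^{-1}$ if $\epsilon\notin\frac12\Z$, and $Y=J_\epsilon$ if $\epsilon\in\frac12\Z$.
\begin{enumerate}
\item The elements of $\cP\cE_\tau$ commuting with $H_\epsilon$ are exactly the operators $\alpha(L)U+\beta(L)Y$ with $\alpha,\beta\in\cO_\tau$.
\item The elements of $\cE_\tau$ commuting with $H_\epsilon$ are exactly the operators $\alpha(L)+\beta(L)YU^{-1}$ with $\alpha,\beta\in\cO_\tau$.
\end{enumerate}
In both cases the operator determines $\alpha$ and $\beta$.
\end{thm}

Two arbitrary entire series cannot be multiplied. The space $\cE_0$ is the standard completion of the Weyl algebra on which the product converges, and it does not depend on the ordering chosen for $a$ and $a^\dag$ (see \cite{S2013}). We therefore define $\Ca$ as the commutant of $H_\epsilon$ in $\cE_0+\cP\cE_0$.

\begin{thm}\label{thm:ring}
There is an entire function $T$ of order $\frac12$ such that
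\begin{equation}\label{eq:Hill}
  U^2+U^{-2}=T(L),
\end{equation}
and $T-c$ has infinitely many simple zeros for every $c\ne2\cos2\pi\epsilon$. With $\cO_0$ acting by $\alpha\mapsto\alpha(L)$, we have
\[
  \Ca\simeq\cO_0[y_1,y_2]/(y_1^2-d_1,\;y_2^2-d_2),
\]
with the following generators and relations.
\begin{enumerate}
\item If $\epsilon\notin\frac12\Z$, then $y_1=2\cos\pi L$, $y_2=2\sin\pi L$, $d_1=2+T$ and $d_2=2-T$.
\item If $\epsilon=\ell/2$, then $y_1=2\cos\pi(L+\epsilon)$, $y_2=J_\epsilon$, $d_1=2+(-1)^\ell T$ and $d_2=p$. Moreover, there is $F\in\cO_0$ with
\begin{equation}\label{eq:sin}
  2\sin\pi(L+\epsilon)=F(L)J_\epsilon,\qquad 2-(-1)^\ell T=pF^2 .
\end{equation}
\end{enumerate}
\end{thm}

Thus, for every bias, the analytic commutant describes a $\Z_2\times\Z_2$-cover of the energy plane with infinitely many branch points. For $\epsilon\notin\frac12\Z$ the three intermediate double covers $y^2=2+T$, $y^2=2-T$ and $y^2=4-T^2$ all have infinite genus. For half-integer $\epsilon$, by \eqref{eq:sin}, one of them retains only finitely many branch points and reduces to the curve $y^2=p(x)$ of \cite{RBW2021}. This yields a characterization of the hidden symmetry in which polynomial dependence on $a$ and $a^\dag$ is a conclusion.

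\begin{cor}\label{cor:alg}
The operators $X\in\Ca$ that satisfy a non-zero polynomial relation $P(H_\epsilon,X)=0$ form the ring $\CC[H_\epsilon]$ if $\epsilon\notin\frac12\Z$, and the ring $\CC[H_\epsilon,J_\epsilon]$ if $\epsilon\in\frac12\Z$. The only solutions of $X^2=1$ in $\Ca$ are $\pm1$ and, when $\epsilon=0$, the operators $\pm J_0$.
\end{cor}

In particular, for $\epsilon\ne0$ every non-scalar conserved involution, such as the generalized parities of \cite{GD2013} and \cite{Li2026}, lies outside $\cE_0+\cP\cE_0$.

The next theorem gives the exact range in which the polynomial classification survives. No growth condition in $a^\dag$ is imposed.

\begin{thm}\label{thm:threshold}
Let $Q$ have an entire symbol with
\begin{equation}\label{eq:type}
  \|q(z,w)\|\le C(z)e^{r|w|},
\end{equation}
where $C$ is locally bounded and $r<2g$.
\begin{enumerate}
\item If $[H_\epsilon,Q]=0$, then $Q=\alpha(L)$ with $\alpha\in\cO_0$.
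\item If $[H_\epsilon,\cP Q]=0$ and $Q\ne0$, then $\epsilon\in\frac12\Z$ and $\cP Q=\beta(L)J_\epsilon$ with $\beta\in\cO_0$.
\end{enumerate}
Conversely, all these $Q$ satisfy \eqref{eq:type} for every $r>0$. The constant $2g$ is optimal: for every $\epsilon$, the symbol of $Q=\cP U$ is $O(e^{2g(|z|+|w|)})$, and the conclusion of (2) fails for it.
\end{thm}

Finally, we drop all growth conditions. The symbol of $\cP Q$ is $e^{-2zw}q(-z,w)$, so the factor $\cP$ no longer needs separate treatment. Let $x_1\le x_2\le\cdots$ be the eigenvalues of $L$, and let $(\psi_n)$ be a corresponding orthonormal basis of eigenfunctions with real Taylor coefficients.

\begin{thm}\label{thm:entire}
The operators with entire symbol that commute with $H_\epsilon$ are exactly those given on polynomials by
\[
  Xf=\sum_{m,n:\;x_m=x_n}c_{mn}\langle\psi_n,f\rangle\psi_m,\qquad |c_{mn}|^{1/n}=o(\sqrt n)\quad(n\to\infty).
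\]
For $\epsilon\notin\frac12\Z$, each of them is a function of $H_\epsilon$.
\end{thm}

\begin{rem}
The range $\tau<1$ in Theorem \ref{thm:module} is optimal. The eigenfunctions are of exponential type, because the coefficients of the system \eqref{eq:ode} below are bounded at infinity. Hence the projection onto $\psi_n$, whose symbol is $e^{-zw}\psi_n(z)\psi_n(w)^{\rm t}$, lies in both $\cE_1$ and $\cP\cE_1$. It is annihilated by $L-x_n$, so at $\tau=1$ the solutions no longer form a torsion-free module.
\end{rem}

\begin{rem}
The conjecture of \cite{RBW2021} does not define the words ``analytic'' and ``non-trivial''. Convergence near the origin is too weak a reading of the first. Indeed, for any $x\in\CC$ and any local solution of $L\phi=x\phi$, the symbol $e^{-zw}\phi(z)\phi(w)^{\rm t}$ solves the commutation equation and converges for $|z|,|w|<g$. For entire series and $\epsilon\notin\frac12\Z$, our results decide both natural readings of the second word. If only polynomials in $H_\epsilon$ count as trivial, the conjecture is false for all $g,\Delta>0$, as $U$ shows. If all functions of $H_\epsilon$ count as trivial, it is true, and there are no exceptional values of $g,\Delta>0$.
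\end{rem}

\section{Proof of the main results}\label{sec:proofs}

We write $|\cdot|$ for the maximum norm on $\CC^2$ and $\|\cdot\|$ for the Euclidean operator norm, and we set $b=\epsilon+\Delta$. Constants may depend on $g$, $\Delta$ and $\epsilon$. We begin with a way of measuring how far an operator is from being local in $z$.

\begin{dfn}
Let $r(z)=\kappa|z|+c$ with $\kappa\ge0$ and $c>0$. A linear map $Q:\cF\to\cF$ has \emph{reach} $r$ if
\[
  |Qf(z)|\le C(z)\max_{|\zeta-z|\le r(z)}|f(\zeta)|\qquad(f\in\cF,\ z\in\CC)
\]
with $C$ locally bounded. It has \emph{slope} $\tau$ if for every $\kappa>\tau$ it has reach $\kappa|z|+c$ for some $c$. For $j\in\{0,1\}$, we denote by $\cS^j_\tau$ the space of operators $\cP^jQ$ that commute with $L$ and for which $Q$ has slope $\tau$.
\end{dfn}

Three simple observations will be used repeatedly.

First, suppose that $Q$ has reach $r$ and that $f$ is holomorphic near the closed disc $|\zeta-z_0|\le r(z_0)$. Approximating $f$ by its Taylor polynomials, we obtain a holomorphic function $Qf$ near $z_0$. Identities between operators carry over to such $f$ by the same approximation, provided the disc accommodates the reaches involved.

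Second, slope is unchanged by conjugation with $\cP$. The product, in either order, of operators of slopes $\tau$ and $0$ has slope $\tau$.

Third, suppose that $q=\sum_nq_n(z)w^n$ satisfies $\|q(z,w)\|\le C(z)e^{r(z)|w|}$. Cauchy's inequalities give $\|q_n(z)\|\le C(z)(er(z)/n)^n$. Applying them to $f$ as well, we see that $Qf=\sum q_nf^{(n)}$ extends $Q$ to an operator of reach $r+\eta$ for every $\eta>0$.

\begin{lem}\label{lem:apriori}
If $Q\in\cE_\tau$ and $\cP^jQ$ commutes with $L$, then $\cP^jQ\in\cS^j_\tau$.
\end{lem}

\begin{proof}
The hypothesis is $(\cP^jL\cP^j)Q=QL$, and conjugation by $\cP$ changes the sign of $g$. In terms of the symbol, each entry $h$ of $q$ satisfies
\begin{equation}\label{eq:pde}
  (z+gs)\partial_zh-(w+gs')\partial_wh=-g(s-s')(z+w)h-\tilde h .
\end{equation}
Here the signs $s,s'$ depend on the entry and on $j$, and $\tilde h$ is the corresponding entry of $[B,q]$. (For polynomial symbols this equation is used in \cite{Bat2026}.)

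Fix $(z_0,w_0)$ and put $R=|z_0|+g$, $S=\max(|w_0|,R)$. For $t\ge0$, let $\mu(t)$ be the largest modulus of an entry of $q$ on the bidisc
\[
  |z|\le Re^t-g,\qquad |w|\le Se^{-t}+g .
\]
A characteristic $\dot z=z+gs$, $\dot w=-(w+gs')$ that lies in this bidisc at one time lies in it at all later times. Integration of \eqref{eq:pde} along characteristics therefore gives
\[
  \mu(t)\le\mu(t_1)+\int_t^{t_1}\bigl(2g(Re^{u}+Se^{-u})+2b\bigr)\mu(u)\,du\qquad(0\le t\le t_1).
\]
Take $t_1=\frac12\log(S/R)$, so that both radii at time $t_1$ are at most $\sqrt{RS}+g$. By Gronwall's inequality, for $\kappa>\tau$,
\[
  \mu(0)\le C_\kappa\exp\bigl(\kappa(\sqrt{RS}+g)^2+2g(\sqrt{RS}+S)+2bt_1\bigr)\le C(z_0)\,e^{(\kappa R+2g+1)|w_0|},
\]
with $C$ locally bounded. The third observation finishes the proof.
\end{proof}

Next we construct the solutions. For $t\in\CC$ let
\[
  \gamma(t)=\sup_{s}\Bigl|gt\int_0^1e^{t\theta}s(\theta)\,d\theta\Bigr|,\qquad
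  \Gamma(t)=b|t|+g|t|\int_0^1\bigl(g+\gamma(\theta t)\bigr)d\theta ,
\]
where $s$ runs over the measurable functions $[0,1]\to[-1,1]$. Both functions are continuous, and
\[
  \gamma(t)=g|e^t-1|\quad(t\in\R),\qquad \gamma(i\pi)=g\max_{\theta_0}\int_0^\pi|\cos(\theta-\theta_0)|\,d\theta=2g .
\]
For $t\ge0$ we have $\Gamma(t)\le bt+g^2e^t$ and $\Gamma(-t)\le(b+2g^2)t$.

\begin{lem}\label{lem:prop}
For $f\in\cF$, the series $e^{tL}f=\sum_nt^nL^nf/n!$ converges locally uniformly in $(t,z)\in\CC^2$, and
\begin{equation}\label{eq:prop}
  |e^{tL}f(z)|\le e^{\Gamma(t)+\gamma(t)|z|}\max_{|\zeta-e^tz|\le\gamma(t)}|f(\zeta)| .
\end{equation}
\end{lem}

\begin{proof}
Let $L_0=L-B$. On the component where $\sigma_z=s$, the group generated by $L_0$ sends $f(z)$ to $e^{gs(\zeta-z)}f(\zeta)$, with $\zeta=e^t(z+gs)-gs$. Consider the Dyson series
\[
  \sum_{n\ge0}t^n\int_{0<\theta_1<\dots<\theta_n<1}e^{\theta_1tL_0}Be^{(\theta_2-\theta_1)tL_0}B\cdots Be^{(1-\theta_n)tL_0}f\;d\theta_1\cdots d\theta_n .
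\]
Each component of the integrand is a linear combination of expressions $\exp(g\int_0^1s\,d\zeta)f_i(\zeta(1))$, with coefficients of total modulus at most $b^n$. Here $s(\theta)=\pm1$ is a step function, and $\zeta'=t(\zeta+gs)$, $\zeta(0)=z$. Solving for $\zeta$ gives $|\zeta(\theta)-e^{t\theta}z|\le\gamma(\theta t)$, and hence
\[
  \Bigl|g\int_0^1s\,d\zeta\Bigr|\le\gamma(t)|z|+g|t|\int_0^1\bigl(g+\gamma(\theta t)\bigr)d\theta .
\]
So the Dyson series converges to an entire function $u(t,z)$ bounded as in \eqref{eq:prop}. It satisfies $\partial_tu=Lu$ and $u(0,\cdot)=f$, and thus its Taylor series in $t$ is the stated one.
\end{proof}

It follows that $\alpha\mapsto\alpha(L)$ is a homomorphism from the entire functions of exponential type to the continuous operators on $\cF$. If $f$ is a polynomial, \eqref{eq:prop} shows that $e^{tL}f$ is an entire $\mathcal H$-valued function of $t$. Its Taylor series then converges in $\mathcal H$, so $\alpha(L)f$ agrees with the spectral calculus.

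By \eqref{eq:prop}, for $n\in\Z$ and $t'=t+i\pi n$, the symbol of $\cP^ne^{t'L}$ has entries bounded by
\begin{equation}\label{eq:symb}
  \exp\bigl(\Gamma(t')+\gamma(t')(|z|+|w|)+|e^t-1||zw|\bigr).
\end{equation}
The set $\Sigma_\tau$ is convex, since $\log(1+u)$ is a convex univalent function on the unit disc. For $\alpha\in\cO_\tau$ and $\tau<\kappa<1$, P\'olya's representation \cite[Chapter 5]{Boas} therefore gives
\begin{equation}\label{eq:polya}
  \alpha(L)=\frac1{2\pi i}\oint_{\partial\Sigma_\kappa}\hat\alpha(t)e^{tL}\,dt ,
\end{equation}
where $\hat\alpha$ is the Borel transform of $\alpha$. The space $\cE_\tau$ is stable under conjugation by $\cP$ and under multiplication by matrix polynomials in $a,a^\dag$. Hence
\begin{equation}\label{eq:member}
  \alpha(L)U^n\in\cP^n\cE_\tau,\qquad \alpha(L)J_\epsilon U^n\in\cP^{n+1}\cE_\tau\qquad(\alpha\in\cO_\tau,\ n\in\Z).
\end{equation}
Thus all the operators listed in Theorem \ref{thm:module} are solutions in the required class.

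To show that there are no others, we let the commutant act on the solutions of $Lf=xf$, that is, of
\begin{equation}\label{eq:ode}
  f'=\bigl((z+g\sigma_z)^{-1}(x-B)-g\sigma_z\bigr)f,\qquad x\in\CC .
\end{equation}
Let $\Omega$ be the Riemann surface of $\log z$ over $|z|>g$, and let $V_x$ be the two-dimensional space of solutions on $\Omega$. The monodromy $M=M_x$ acts on $V_x$ by $Mf(z)=f(e^{2\pi i}z)$. The coefficient matrix in \eqref{eq:ode} has trace $\frac{x-\epsilon}{z+g}+\frac{x+\epsilon}{z-g}$, so $\det M=e^{4\pi ix}$. We define
\[
  T(x)=e^{-2\pi ix}\tr M_x,\qquad \lambda_\pm=e^{2\pi i(x\pm\epsilon)} .
\]
For $z_0\in\Omega$, let $\Psi_x$ be the fundamental matrix with $\Psi_x(z_0)=1$. It is entire in $x$, and so is $T$. For $|z|\ge2g$, the matrix $G=(z/z_0)^{-x}\Psi_x$ satisfies
\begin{equation}\label{eq:G}
  zG'=\bigl(-g(z+x/z)\sigma_z+O(1+|x|/|z|^2)\bigr)G .
\end{equation}
Consequently, for $\kappa<1$ and $|z_0|$ large,
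\begin{equation}\label{eq:Psi}
  \|\Psi_x(e^tz_0)\|\le\exp\bigl(\re(tx)+c_\kappa(|z_0|+|x|/|z_0|)\bigr)\qquad(t\in\Sigma_\kappa,\ x\in\CC).
\end{equation}

Let $X=\cP^jQ\in\cS^j_\tau$ with $\tau<1$, and choose a reach $r=\kappa|z|+c$ of $Q$ with $\kappa<1$. For large $|z|$, the disc $|\zeta-z|\le r(z)$ lies in $|\zeta|>g$ and lifts to $\Omega$. So for $f\in V_x$ we may set
\[
  (\rho_x(X)f)(z)=(Qf)(e^{i\pi j}z).
\]
This function solves \eqref{eq:ode} for large $|z|$, and hence extends to an element of $V_x$. The endomorphism $\rho_x(X)$ commutes with $M_x$, and its matrix in the basis $\Psi_x$ is entire in $x$. The first two observations above show that $\rho_x(XX')=\rho_x(X)\rho_x(X')$ whenever one of the factors has slope $0$ and one of them has $j=0$.

\begin{prop}\label{prop:rho}
Let $0\le\tau<1$.
\begin{enumerate}
\item $\rho_x(\alpha(L))=\alpha(x)$ for $\alpha\in\cO_\tau$, and $\rho_x(U^{2m+j})=e^{i\pi(2m+j)x}M^{-m}$ for $m\in\Z$, $j\in\{0,1\}$.
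\item If $X\in\cS_\tau^0$, then the function $x\mapsto\tr\rho_x(X)$ belongs to $\cO_\tau$.
\item If $X\in\cS^j_\tau$ and $\rho_x(X)=0$ for all $x$, then $X=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $f\in V_x$. For $t$ in a given disc about $0$ and $|z|$ large, \eqref{eq:prop} allows us to evaluate $e^{tL}$ at $z$ on the branch of $f$ near $e^tz\in\Omega$. The result is holomorphic in $t$, and its derivatives at $t=0$ are $L^nf(z)=x^nf(z)$. It therefore equals $e^{tx}f(z)$. Now let $t\in\Sigma_\kappa$, $\kappa<1$, and $t'=t+i\pi(2m+j)$. The branch of $f$ near $e^{t+i\pi j}z$ is the branch of $M^{-m}f$ near $e^{t'}z$. Hence $\rho_x(e^{t'L})=e^{t'x}M^{-m}$. Taking $t=0$ gives the second formula, and \eqref{eq:polya} gives the first.

(2) The trace equals $\tr(X\Psi_x)(z_0)$ for every large $z_0$. Given $\kappa\in(\tau,1)$, choose a reach with coefficient smaller than $\kappa$. For large $|z_0|$ its disc at $z_0$ lies inside $\{e^tz_0:t\in\Sigma_\kappa\}$. By \eqref{eq:Psi},
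\[
  |\tr\rho_x(X)|\le C(z_0)\exp\bigl(\max_{t\in\Sigma_\kappa}\re(tx)+c_\kappa|x|/|z_0|\bigr).
\]
It remains to take $\kappa$ close to $\tau$ and then $|z_0|$ large.

(3) Write $X=\cP^jQ$, fix a large $z_0$, and let $D$ be the disc used in (2). Expand $\Psi_x=\sum_nx^n\Phi_n$. Then $L\Phi_n=\Phi_{n-1}$ with $\Phi_{-1}=0$, and $\Phi_n(z_0)=\delta_{n0}$. By \eqref{eq:Psi}, $\|\Phi_n\|\le C^{n+1}/n!$ near $D$. For $f\in\cF$, Lemma \ref{lem:prop} then shows that
\[
  \tilde f=\sum_{n\ge0}\Phi_n\cdot(L^nf)(z_0)
\]
converges uniformly near $D$. We have $(L^n\tilde f)(z_0)=(L^nf)(z_0)$ for all $n$. Since the leading coefficient of $L$ is invertible at $z_0$, the functions $\tilde f$ and $f$ have the same Taylor series, so they coincide. The hypothesis gives $(Q\Phi_n)(z_0)=0$ for all $n$, whence $Qf(z_0)=0$. This holds for all large $z_0$, so $Qf=0$.
\end{proof}

We now need two properties of the monodromy. The first comes from the Stokes phenomenon. Eliminating the second component from \eqref{eq:ode} gives a scalar equation of second order, with coefficients holomorphic at infinity and characteristic roots $\pm g$. By \cite[Chapter 7, Theorems 2.1 and 2.2]{Olver}, there are solutions $u_n\in V_x$, $n\in\Z$, with
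\begin{equation}\label{eq:stokes}
  u_n=\begin{cases}e^{-gz}z^{x-\epsilon}\bigl(e_1+O(1/z)\bigr),&n\text{ even},\\ e^{gz}z^{x+\epsilon}\bigl(e_2+O(1/z)\bigr),&n\text{ odd},\end{cases}
\end{equation}
in closed subsectors of $|\arg z-n\pi|<3\pi/2$. Here $e_1,e_2$ is the standard basis of $\CC^2$, and the expansions may be differentiated. On the ray $\arg z=n\pi$, the solution $u_n$ decays exponentially while $u_{n\pm1}$ grow exponentially. So $u_n$ and $u_{n+1}$ are independent, and a solution that is $o(|u_{n+1}|)$ on this ray is a multiple of $u_n$.

\begin{lem}\label{lem:nonscalar}
For every $x\in\CC$ we have $(M-\lambda_-)u_0\in\CC u_{-1}$. If $\epsilon\notin\frac12\Z$, then $M_x$ is not a scalar. If $\epsilon\in\frac12\Z$, then $\rho_x(J_\epsilon)u_0$ is a non-zero multiple of $u_{-1}$, and so $\rho_x(J_\epsilon)$ is not a scalar.
\end{lem}

\begin{proof}
By \eqref{eq:stokes}, $(M-\lambda_-)u_0=o(|u_0|)$ on $\arg z=-\pi$, and $(M-\lambda_+)u_1=o(|u_1|)$ on $\arg z=0$. These solutions are thus multiples of $u_{-1}$ and of $u_0$, respectively. If $M$ is a scalar, it must equal both $\lambda_-$ and $\lambda_+$, which forces $2\epsilon\in\Z$.

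If $\epsilon=\ell/2$, then \eqref{eq:Q0} gives $Q_0u_0=e^{-gz}z^{x-\epsilon+\ell}(e_2+O(1/z))$ on $\arg z=0$. Hence $\rho_x(J_\epsilon)u_0$ is non-zero and decays on $\arg z=-\pi$.
\end{proof}

The second property is the behaviour of $T$ at high energy.

\begin{prop}\label{prop:T}
We have $|T(k^2)|\le Ce^{8g|\im k|}$ for $k\in\CC$, and
\begin{equation}\label{eq:Tasym}
  T(k^2)=2\cos2\pi\epsilon-\frac{\pi\Delta^2}{gk}\bigl(\sin8gk+\cos2\pi\epsilon\bigr)+O(k^{-5/4})\qquad(k\to+\infty).
\end{equation}
The function $T$ has order $\frac12$, and $T-c$ has infinitely many simple zeros for every $c\neq2\cos2\pi\epsilon$.
\end{prop}

\begin{proof}
Put $x=k^2$ and $z=ke^{i\theta}$, $0\le\theta\le2\pi$. For $|k|\ge2g$, equation \eqref{eq:G} reads $\partial_\theta G=(-2igk\cos\theta\,\sigma_z+O(1))G$, and $T(k^2)$ is the trace of $G$ at $\theta=2\pi$. Since $\int_0^{2\pi}|\cos\theta|\,d\theta=4$, the first bound follows.

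Now let $k\to+\infty$. Substitute $f_1=k^{\epsilon}(z+g)^{x-\epsilon}e^{-gz}h_1$ and $f_2=k^{-\epsilon}(z-g)^{x+\epsilon}e^{gz}h_2$ in \eqref{eq:ode}. As $k^2\log\frac{z-g}{z+g}=-2gke^{-i\theta}+O(1/k)$, we obtain $\partial_\theta h=Nh$, where $N$ is off-diagonal and
\[
  N=N_0+O(1/k),\qquad N_0=-i\Delta\begin{bmatrix}0&e^{i\varphi}\\e^{-i\varphi}&0\end{bmatrix},\qquad\varphi(\theta)=4gk\sin\theta+2\epsilon\theta .
\]
Let $W_0=1$ and $W_n(\theta)=\int_0^\theta NW_{n-1}$. The terms of odd index are off-diagonal, so
\[
  T(k^2)=\sum_{n\ge0}\tr\bigl(e^{-2\pi i\epsilon\sigma_z}W_{2n}(2\pi)\bigr).
\]
The term $n=0$ is $2\cos2\pi\epsilon$.

Integration by parts shows that the integrals of $N_0$ and $N$ over an interval at distance at least $\eta$ from $\{\frac\pi2,\frac{3\pi}2\}$ are $O(1/(k\eta))$. Taking $\eta=k^{-1/2}$, we see that their integrals over any subinterval of $[0,2\pi]$ are $O(k^{-1/2})$. To estimate $W_2$, cut $[0,2\pi]$ at $\frac\pi2\pm\eta$ and $\frac{3\pi}2\pm\eta$. The triangle of integration splits into boundedly many rectangles and triangles. A rectangle contributes $O(1/k)$, and a triangle contributes $O(\eta k^{-1/2})$ or $O(1/(k\eta))$. With $\eta=k^{-1/4}$ we get $\sup\|W_2\|=O(k^{-3/4})$. Moreover,
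\[
  W_{n+2}(\theta)=\int_0^\theta\Bigl(\int_{\theta'}^\theta N\Bigr)N(\theta')W_n(\theta')\,d\theta'
\]
gives $\sup\|W_{n+2}\|\le Ck^{-1/2}\sup\|W_n\|$. So the terms with $n\ge2$ contribute $O(k^{-5/4})$ in total.

In the term $n=1$, replacing $N$ by $N_0$ costs $O(k^{-3/2})$, because in each error term we may first integrate the factor other than $N-N_0$. Since $\varphi(\theta+2\pi)=\varphi(\theta)+4\pi\epsilon$, the two diagonal entries then combine to
\begin{align*}
  -\Delta^2e^{-2\pi i\epsilon}\int_0^{2\pi}\!\!\int_0^{2\pi}e^{i\varphi(\theta+s)-i\varphi(\theta)}\,d\theta\,ds
  &=-8\pi\Delta^2\int_0^{\pi/2}\mathsf J_0(8gk\cos u)\cos(4\epsilon u)\,du\\
  &=-4\pi^2\Delta^2\,\mathsf J_{2\epsilon}(4gk)\,\mathsf J_{-2\epsilon}(4gk).
\end{align*}
Here $\mathsf J_\nu$ is the Bessel function, and the last step is Neumann's formula \cite[\S5.43]{Watson}. As $\mathsf J_\nu(y)\mathsf J_{-\nu}(y)=(\sin2y+\cos\pi\nu)/(\pi y)+O(y^{-2})$, this proves \eqref{eq:Tasym}.

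For the last assertion, consider
\[
  E(k)=e^{8igk}\Bigl(k\bigl(T(k^2)-2\cos2\pi\epsilon\bigr)+\frac{\pi\Delta^2}{g}(\sin8gk+\cos2\pi\epsilon)\Bigr).
\]
This function is $O(1+|k|)$ in the upper half-plane and bounded on $\R$, and it tends to $0$ as $k\to+\infty$. By the theorems of Phragm\'en and Lindel\"of \cite[\S1.4]{Boas}, it is bounded in the half-plane and tends to $0$ uniformly in the first quadrant. With $k_n=(2\pi n+i\log n)/(8g)$, it follows that
\[
  T\bigl((k_n+\zeta)^2\bigr)\longrightarrow2\cos2\pi\epsilon-2i\Delta^2e^{-8ig\zeta}\qquad(n\to\infty),
\]
locally uniformly in $\zeta\in\CC$. The limit takes every value $c\ne2\cos2\pi\epsilon$ and has no critical points. By Hurwitz's theorem, $T-c$ has a simple zero $(k_n+\zeta_c+o(1))^2$ for all large $n$, with $\zeta_c$ fixed. The density of these zeros shows that the order of $T$ is at least $\frac12$, and the first bound shows that it is at most $\frac12$.
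\end{proof}

\begin{rem}
An eigenfunction is fixed by $M$, so $T(x_n)=2\cos2\pi x_n$. For $\epsilon=0$, formula \eqref{eq:Tasym} is thus consistent with the oscillating term in the eigenvalue asymptotics of Boutet de Monvel and Zielinski \cite{BZ2021}.
\end{rem}

We also recall a standard division property.

\begin{lem}\label{lem:div}
If $0\ne\delta\in\cO_0$, $\beta$ is entire and $\beta\delta\in\cO_\tau$, then $\beta\in\cO_\tau$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,\frac13)$. By the minimum modulus theorem \cite[Chapter I, Theorem 11]{Levin}, $\log|\delta|\ge-o(R)$ on $|x|\le2R$ outside a family of discs whose radii sum to at most $\eta R$. Each point with $|x|=R$ is the centre of a circle of radius at most $3\eta R$ that avoids these discs. Apply the maximum principle to $\beta$ on this circle. Since $\eta$ is arbitrary, the required bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:module}]
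By Lemma \ref{lem:apriori} and \eqref{eq:member}, it suffices to show that every element of $\cS^0_\tau$ or $\cS^1_\tau$ has a unique expression of the stated form.

Put $Z=YU^{-1}\in\cS^0_0$ and $Z_x=\rho_x(Z)$. By Proposition \ref{prop:rho}(1), $Z_x$ equals $e^{-2\pi ix}M_x$ if $\epsilon\notin\frac12\Z$, and $e^{-i\pi x}\rho_x(J_\epsilon)$ otherwise. By Lemma \ref{lem:nonscalar} it is never a scalar, so its centralizer is spanned by $1$ and $Z_x$.

Let $X\in\cS^0_\tau$. Since $T$ is not constant, $M_x$ has distinct eigenvalues for $x$ outside a discrete set. Both $\rho_x(X)$ and $Z_x$ commute with $M_x$. So they commute with each other for these $x$, and by continuity for all $x$. Hence
\[
  \rho_x(X)=\alpha(x)+\beta(x)Z_x
\]
with unique functions $\alpha,\beta$. These are entire, because $1$ and $Z_x$ are independent at every $x$.

Let $\delta(x)=2\tr Z_x^2-(\tr Z_x)^2$ be the discriminant of $Z_x$. It does not vanish identically, since $M_x$ is a combination of $1$ and $Z_x$. We have
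\[
  \beta\delta=2\tr\rho_x(XZ)-\tr\rho_x(X)\tr Z_x,\qquad 2\alpha=\tr\rho_x(X)-\beta\tr Z_x .
\]
By Proposition \ref{prop:rho}(2), $\delta\in\cO_0$ and $\beta\delta\in\cO_\tau$. Lemma \ref{lem:div} gives $\beta\in\cO_\tau$, and then $\alpha\in\cO_\tau$. Parts (1) and (3) of Proposition \ref{prop:rho} now yield $X=\alpha(L)+\beta(L)Z$. Uniqueness follows by applying $\rho_x$.

If $X\in\cS^1_\tau$, we apply this result to $XU^{-1}\in\cS^0_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
The analytic properties of $T$ are in Proposition \ref{prop:T}; in particular $T\in\cO_0$. The matrix $e^{-2\pi ix}M$ has determinant $1$ and trace $T(x)$, so $\rho_x(U^2+U^{-2})=T(x)$. Proposition \ref{prop:rho} gives \eqref{eq:Hill}.

Next we check that $\cE_0\cap\cP\cE_0=0$. Let $X$ lie in the intersection and put $K(z,w)=Xe^{zw}$. For $|c|=1$ and every $\kappa>0$, the entries of $K(z,cz)$ are $O(\exp(\kappa|z|^2-|\re cz^2|))$. The mean of this exponent over $|z|=R$ is $(\kappa-2/\pi)R^2$. By Jensen's formula the entries vanish identically, and so $K=0$. The commutator with $L$ preserves both $\cE_0$ and $\cP\cE_0$. Hence, by Theorem \ref{thm:module}, $\Ca$ is the free $\cO_0$-module with basis $1,YU^{-1},U,Y$. These operators commute with one another.

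If $\epsilon\notin\frac12\Z$, then $2U^{\pm1}=y_1\pm iy_2$ and $2U^{-2}=T(L)-iy_1y_2$. So $1,y_1,y_2,y_1y_2$ is also a basis, and the relations $y_i^2=d_i$ follow from \eqref{eq:Hill}.

Let $\epsilon=\ell/2$, so that $\lambda_+=\lambda_-$. By Theorem \ref{thm:module}, we can write $2\sin\pi(L+\epsilon)=\alpha(L)U+F(L)J_\epsilon$ with $\alpha,F\in\cO_0$. Applying $\rho_x$, we get
\[
  ie^{-i\pi(x+\epsilon)}(M-\lambda_-)=\alpha(x)e^{i\pi x}+F(x)\rho_x(J_\epsilon).
\]
Evaluate this on $u_0$. By Lemma \ref{lem:nonscalar}, $\alpha(x)u_0\in\CC u_{-1}$, so $\alpha=0$. This is the first identity in \eqref{eq:sin}. The second follows by squaring, using \eqref{eq:Hill} and the uniqueness of coefficients. Finally,
\[
  2e^{i\pi\epsilon}U=y_1+iF(L)y_2,\qquad 2e^{-i\pi\epsilon}J_\epsilon U^{-1}=y_1y_2-iF(L)p(L).
\]
So $1,y_1,y_2,y_1y_2$ is again a basis, with $y_1^2=d_1$ by \eqref{eq:Hill} and $y_2^2=p$.
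\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
The ring $\Ca$ is commutative and torsion-free over $\CC[x]$. Its elements that are algebraic over $\CC[x]$ therefore form a subring. This subring is stable under the sign changes $y_i\mapsto\pm y_i$, and it contains $J_\epsilon$ when $\epsilon\in\frac12\Z$.

If $X=\alpha_0+\alpha_1y_1+\alpha_2y_2+\alpha_3y_1y_2$ is algebraic, then so is each of its four terms. Their squares $\alpha_0^2$, $\alpha_1^2d_1$, $\alpha_2^2d_2$, $\alpha_3^2d_1d_2$ are entire algebraic functions, hence polynomials. The function $d_1$ has infinitely many zeros, so $\alpha_1=\alpha_3=0$. For $\epsilon\notin\frac12\Z$ the same holds for $d_2$, so $\alpha_2=0$. The remaining coefficients are polynomials, which proves the first assertion.

If $\epsilon\notin\frac12\Z$, the equation $X^2=1$ becomes $\alpha_0^2=1$. If $\epsilon=\ell/2$, it becomes $\alpha_0\alpha_2=0$ and $\alpha_0^2+\alpha_2^2p=1$, and $\alpha_2\neq0$ is possible only when $\ell=\deg p=0$.
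\end{proof}

The threshold $2g$ is the distance between the two finite singular points of \eqref{eq:ode}, as the next proof shows.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Suppose that $X=\cP^jQ$ commutes with $L$. By \eqref{eq:type}, $Q$ has a constant reach $r'<2g$. So $X\in\cS^j_0$, and the proof of Theorem \ref{thm:module} expresses $X$ through two functions $\alpha,\beta\in\cO_0$.

Take $x\notin\R$ with $T(x)\ne2\cos2\pi\epsilon$ and $T(x)\ne2\cos2\pi x$. By Proposition \ref{prop:T}, such $x$ are dense. The conditions say that $M-\lambda_\pm$ and $M-1$ are invertible. The exponents of \eqref{eq:ode} at $z=\pm g$ are $0$ and $x\pm\epsilon\notin\Z$. Up to a factor there is thus a unique non-zero solution $\phi_\pm$ holomorphic at $\pm g$. The function $\phi_+$ extends to $\CC\setminus(-\infty,-g]$, and $\phi_-$ extends to $\CC\setminus[g,\infty)$. Let $v_n\in V_x$ be the solution that agrees on $|\arg z-n\pi|<\pi$ with $\phi_+$ for even $n$, and with $\phi_-$ for odd $n$.

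Since $r'<2g$, the function $Q\phi_\pm$ is defined and holomorphic near the whole closed ray $\pm[g,\infty)$. So $(Q\phi_\pm)((-1)^jz)$ is a solution of \eqref{eq:ode} that is holomorphic at $\pm(-1)^jg$. This means that
\begin{equation}\label{eq:lines}
  \rho_x(X)v_n\in\CC v_{n-j}.
\end{equation}
On $\arg z=-\pi$, the solutions $v_0$ and $Mv_0$ are the lower and upper boundary values of $\phi_+$ on its cut. Near $-g$ we can write $\phi_+=h+(z+g)^{x-\epsilon}\tilde h$ with $h,\tilde h$ holomorphic, and the singular part cancels in $Mv_0-\lambda_-v_0$. The same argument applies to $\phi_-$ near $g$. Thus
\begin{equation}\label{eq:jump}
  0\ne(M-\lambda_-)v_0\in\CC v_{-1},\qquad 0\ne(M-\lambda_+)v_1\in\CC v_0 .
\end{equation}
If $v_0$ or $v_1$ were an eigenvector of $M$, then \eqref{eq:jump} would make $\phi_+$ and $\phi_-$ proportional in a half-plane. They would then be entire and fixed by $M$, which is excluded. Hence an endomorphism commuting with $M$ is determined by its value on $v_0$, and also by its value on $v_1$.

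If $j=0$, then \eqref{eq:lines} shows that $\rho_x(X)$ is a scalar. So $\beta=0$, which proves (1).

If $j=1$, then \eqref{eq:lines} and \eqref{eq:jump} give $\rho_x(X)=c(M-\lambda_-)=c'(M-\lambda_+)$ for some numbers $c,c'$. For $\epsilon\notin\frac12\Z$ this forces $c=c'=0$, and so $X=0$ by Proposition \ref{prop:rho}(3). For $\epsilon\in\frac12\Z$ the same argument applies to $J_\epsilon$, and $\rho_x(J_\epsilon)\ne0$. So $\rho_x(X)$ is a multiple of $\rho_x(J_\epsilon)$, and $\alpha=0$. This proves (2).

For the converse, use \eqref{eq:symb} and \eqref{eq:polya} with $\kappa$ small. Since $\gamma(0)=0$, the symbols of $\alpha(L)$ and $Q_0\beta(L)$ are $O(e^{r|w|})$ for every $r>0$, uniformly for $z$ in a compact set. Finally, the bound for $\cP U$ is \eqref{eq:symb} with $t=0$ and $n=1$. By the uniqueness in Theorem \ref{thm:module}, $U$ is not of the form $\beta(L)J_\epsilon$.
\end{proof}

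It remains to treat symbols of arbitrary growth. For this we show that the eigenfunctions form a basis of $\cF$.

\begin{proof}[Proof of Theorem \ref{thm:entire}]
The operator $L_0=L-B$ has the eigenvalues $0,1,2,\dots$, each twice, so $x_n=n/2+O(1)$. Write $|f|_R=\max_{|z|\le R}|f(z)|$. We have $|\psi_n(z)|\le e^{|z|^2/2}$ and $\psi_n=e^{-tx_n}e^{tL}\psi_n$. Applying \eqref{eq:prop} with $e^t=\sqrt n$, we obtain
\begin{equation}\label{eq:psi}
  |\psi_n|_R\le C_R^{\,n}\,n^{-n/4}.
\end{equation}
For a dual estimate, take $e^t=\sqrt{m+n}$. By \eqref{eq:prop},
\[
  |e^{-tL}(z^me_i)|\le e^{\Gamma(-t)+g|z|}(g+e^{-t}|z|)^m\le e^{\Gamma(-t)+g|z|}\,g^me^{m/g^2+|z|^2/4}.
\]
The right-hand side is square integrable against $e^{-|z|^2}$. Since $(m+n)^{n/4}\le n^{n/4}e^{m/4}$, it follows that
\[
  |\langle\psi_n,z^me_i\rangle|=e^{tx_n}|\langle\psi_n,e^{-tL}(z^me_i)\rangle|\le C^{m+n}n^{n/4}.
\]
Hence $\langle\psi_n,\cdot\rangle$ extends from the polynomials to a functional $\xi_n$ on $\cF$ with $|\xi_n(f)|\le4C^nn^{n/4}|f|_{2C}$. By continuity, $\xi_n(\psi_m)=\delta_{mn}$ and $\xi_n(Lf)=x_n\xi_n(f)$. Thus $\xi_n(f)=e^{-tx_n}\xi_n(e^{tL}f)$. Taking $t$ large, we find for every $\eta>0$ constants $C_\eta,R_\eta$ with
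\begin{equation}\label{eq:xi}
  |\xi_n(f)|\le C_\eta\,\eta^nn^{n/4}|f|_{R_\eta}.
\end{equation}
By \eqref{eq:psi} and \eqref{eq:xi}, the series $\sum\xi_n(f)\psi_n$ converges in $\cF$ and depends continuously on $f$. It equals $f$ when $f$ is a polynomial, and therefore for all $f\in\cF$.

Now let $X$ have an entire symbol. Expanding $K(z,w)=Xe^{zw}$ in both variables gives
\[
  K(z,w)=\sum_{m,n}c_{mn}\psi_m(z)\psi_n(w)^{\rm t},\qquad |c_{mn}|\le C'_\eta\,\eta^{m+n}m^{m/4}n^{n/4}\quad\text{for every }\eta>0 .
\]
Conversely, by \eqref{eq:psi}, any such coefficients define an entire function $K$. Comparing powers of $w$, we get $Xf=\sum c_{mn}\langle\psi_n,f\rangle\psi_m$ on polynomials.

The equation $LX=XL$ says that $L$ applied to the columns of $K$ in $z$ equals $L$ applied to the rows of $K$ in $w$. It is therefore equivalent to $(x_m-x_n)c_{mn}=0$. Since $\dim V_x=2$, the equality $x_m=x_n$ implies $|m-n|\le1$, and the bound on the coefficients becomes $|c_{mn}|^{1/n}=o(\sqrt n)$.

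Finally, a double eigenvalue $x$ would give $M_x=1$. For $\epsilon\notin\frac12\Z$ this is excluded by Lemma \ref{lem:nonscalar}, in agreement with \cite{KRW2021}. In that case $X$ is the function of $L$ that takes the value $c_{nn}$ at $x_n$.
\end{proof}

\end{document}
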